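\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Mult}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp forms of computable Gelfand and Banach--Stone duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that computable Gelfand duality holds uniformly without a unit or an involution, and we determine exactly which pointwise operations can replace multiplication. We also find the computable form of Banach--Stone duality: for compact $X$, the Banach space $C(X)$ is computably presentable if and only if $X$ has a computable Polish presentation.
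\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By Gelfand duality, every separable commutative $C^*$ algebra has the form $C_0(X)$ for a locally compact Polish space $X$. By the Banach--Stone Theorem, even the underlying Banach space determines $X$. Burton et al.\ \cite{Gelfand} proved an effective form of the first statement in the unital case: if $X$ is compact and the $C^*$ algebra $C(X)$ is computably presentable, then $X$ has a computably compact presentation. Their procedure takes a name of the unit as an additional input. The converse is due to Fox \cite{Fox}.

In this paper we remove the unit, both from the hypothesis and from the procedure, and we determine how much algebraic structure the theorem requires. Throughout, $\K$ is either $\R$ or $\C$. A metric is \emph{proper} if its closed balls are compact, and a presentation is \emph{computably proper} if arbitrarily fine finite covers of these balls can be computed. Section \ref{sec:back} contains the precise definitions.

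\begin{theorem}\label{thm:main}
For a locally compact Polish space $X$, the following are equivalent.
\begin{enumerate}
\item The $C^*$ algebra $C_0(X;\C)$ is computably presentable.
\item The Banach algebra $C_0(X;\K)$ is computably presentable.
\item $X$ has a computably proper presentation.
\end{enumerate}
Furthermore, there is a single procedure which, whenever $X$ is compact, computes a computably compact presentation of $X$ from a presentation as in (1) or (2) and no other data.
\end{theorem}

The equivalence of (1) and (3) could also be reached by applying \cite{Gelfand} to the unitization, whose computability is discussed in \cite{EM}. The last sentence cannot be obtained by first computing the unit, because McNicholl \cite{McN} has shown that no algorithm finds it.

It is asked in \cite{Gelfand} whether the Banach space structure alone yields a computably compact presentation. It does for Stone spaces \cite{Stone}. In general it does not: Koh, Melnikov, and Ng \cite{KMN} found a counterexample in $[0,1]^2$, and Badaev et al.\ \cite{Badaev} found one in $[0,1]$. Our second theorem identifies precisely what the Banach space does yield.

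\begin{theorem}\label{thm:BS}
For a locally compact Polish space $X$, the Banach space $C_0(X;\K)$ is computably presentable if and only if $X$ has a computable presentation whose metric is proper. In particular, for compact $X$, the Banach space $C(X;\K)$ is computably presentable if and only if $X$ is.
\end{theorem}

To our knowledge both implications are new, even for compact $X$. Theorem \ref{thm:BS} shows that \emph{every} computably presentable compact space with no computably compact presentation is a counterexample to the question above.

We then locate the boundary between the two theorems. An \emph{operation} is a computable function $\theta:\K^n\to\K$ with $\theta(0)=0$. A \emph{$\theta$-presentation} of $C_0(X;\K)$ is a computable Banach space presentation in which the operator
\[
T_\theta(f_1,\ldots,f_n)=\theta\circ(f_1,\ldots,f_n)
\]
is computable. Call $\theta$ \emph{homogeneous} if for every $t>0$ there is $c\in\K$ with $|c|=t$ and $\theta(cz)=c\,\theta(z)$ for all $z\in\K^n$.

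\begin{theorem}\label{thm:ops}
Let $\theta$ be an operation.
\begin{enumerate}
\item The implication ``if $C_0(X;\K)$ has a $\theta$-presentation, then $X$ has a computably proper presentation'' holds for all locally compact Polish $X$ if and only if $\theta$ is not homogeneous.
\item It holds for all compact Polish $X$ if and only if $\theta$ is not $\R$-linear.
\end{enumerate}
The converse implication holds for all $\theta$ and $X$.
\end{theorem}

Thus in the theorem of \cite{Gelfand} the $C^*$ structure can be replaced by any one nonlinear operation, and by no linear one. For example, the Banach lattice structure suffices for compact spaces, but not for locally compact spaces. We also show that commutativity cannot be relaxed (Proposition \ref{prop:nc}).

Our proofs do not use the vector names of \cite{Gelfand}. We find the points of $X$ among the extreme points of the dual ball, using Brattka's effective description of that ball \cite{Brattka} and the slices familiar from Choquet's Lemma. This step uses only the norm. A nonlinear operation then supplies effective compactness. The harder half of Theorem \ref{thm:BS} is a finite injury construction of a Schauder basis. Its classical ingredients are peaked partitions of unity \cite{MP} and representing matrices \cite{LL}. The new difficulty is that we never know whether a given finite set is an $\eps$-net. For constructive, locale-theoretic versions of Gelfand duality see \cite{CS} and, in the non-unital case, \cite{Henry}.

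Section \ref{sec:back} fixes terminology and states the results we quote. Sections \ref{sec:cl} and \ref{sec:comp} contain the classical and the effective preliminaries. Section \ref{sec:main} proves Theorem \ref{thm:main} and the positive parts of Theorem \ref{thm:ops}, and Section \ref{sec:BS} proves Theorem \ref{thm:BS}. Section \ref{sec:appl} completes the proof of Theorem \ref{thm:ops} and gives applications. Section \ref{sec:concl} lists what remains open.

\section{Background}\label{sec:back}

The space $X$ is always nonempty, locally compact, and Polish. We write $C_0(X)$ for $C_0(X;\K)$. The one-point compactification of $X$ is $X^+=X\cup\{\infty\}$, where $\infty$ is isolated if $X$ is compact. We regard $C_0(X)$ as the space of continuous functions on $X^+$ that vanish at $\infty$. Evaluation at $x$ is denoted $\delta_x$.

A \emph{presentation} of a Banach space is a sequence of vectors with dense span. Its \emph{rational vectors} are the linear combinations of these vectors over $\Q$, or over $\Q(i)$ if $\K=\C$. It is \emph{computable} if the norms of the rational vectors are uniformly computable. For Banach algebras and $C^*$ algebras, linear combinations are replaced by polynomials and $*$-polynomials without constant term; see \cite{Fox,Gelfand}. Listing the rational vectors of such a computable presentation of $C_0(X)$ gives a $\theta$-presentation for $\theta(z,w)=zw$.

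A \emph{computable presentation} of a Polish space consists of a compatible complete metric $d$ and a dense sequence $(p_n)$ of \emph{special points} whose distances are uniformly computable. It is \emph{computably compact} if from $k$ one can compute finitely many special points whose $2^{-k}$-balls cover the space. It is \emph{computably proper} if from $k$ one can compute finitely many special points whose $2^{-k}$-balls cover $\overline{B}(p_0;k)$. For compact spaces these two conditions are equivalent. A presentation of $X^+$ is \emph{pointed} if its first special point is $\infty$.

All of our arguments relativize. A construction is \emph{uniform} if one oracle machine carries it out, given as an oracle the approximations and covers that make up the input presentation.

We use the following standard facts, all of which are uniform; see \cite{DM}. Let $\Omega$ be computably compact. A subset of $\Omega$ is \emph{effectively closed} if its complement is c.e.\ open.
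\begin{enumerate}
\item[(E1)] For effectively closed $C\subseteq\Omega$ and c.e.\ open $U$, the relation $C\subseteq U$ is c.e.
\item[(E2)] If the rational open balls that meet a nonempty closed set $C\subseteq \Omega$ can be enumerated, then $C$ contains a dense computable sequence.
\item[(E3)] Let $C\subseteq\Omega$ be effectively closed, and let $F$ be a computable map from $C$ into a computably presented metric space. Then any dense computable sequence in $F(C)$ gives a computably compact presentation of $F(C)$.
\item[(E4)] The maximum and minimum of a computable function $\Omega\to\R$ are computable.
\end{enumerate}

The next four results are needed only in Section \ref{sec:appl}.
\begin{enumerate}
\item[(K1)] There is a connected compact space with a computable presentation but no computably compact presentation \cite{LMN}.
\item[(K2)] Each integral \v{C}ech cohomology group of a computably compact space is isomorphic to the quotient of a computable abelian group by a c.e.\ subgroup \cite{LMN,DM}.
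\item[(K3)] A compact space with a computable presentation has a $\mathbf{0}'$-computably compact one. For each degree $\mathbf a$ there is a compact space that has a $\mathbf d$-computable presentation exactly when $\mathbf a\leq\mathbf d''$, and a $\mathbf d$-computably compact one exactly when $\mathbf a\leq \mathbf d'$ \cite{HKS}.
\item[(K4)] Some nonempty effectively closed subset of $2^\N$ has no computable presentation. This combines Feiner's Boolean algebra \cite{Feiner} with the effective Stone duality of \cite{HMN}.
\end{enumerate}

\section{Preliminaries from classical analysis}\label{sec:cl}

Let $\Ball$ be the closed unit ball of $C_0(X)^*$ with the weak$^*$ topology, and let
\[
\Ext=\{\lambda\delta_x : x\in X,\ \lambda\in\K,\ |\lambda|=1\}.
\]
The set $\Ext\cup\{0\}$ is compact, since it is a continuous image of $\{|\lambda|=1\}\times X^+$.

\begin{lemma}\label{lm:slice}
Let $W$ be dense in $C_0(X)$, and let $U$ be open in $\Ball$. Then $U$ meets $\Ext$ if and only if there are $w\in W$ and a rational $r<\norm{w}$ such that
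\[
\{\varphi\in\Ball : \re\varphi(w)\geq r\}\subseteq U.
\]
\end{lemma}

\begin{proof}
Some $\varphi\in\Ext$ has $\varphi(w)=\norm{w}$, so the condition is sufficient.

Conversely, let $\lambda\delta_x\in U$. Choose $f\in C_0(X)$ with $f(x)=\overline\lambda$ and $|f(y)|<1$ for $y\neq x$. By the Riesz Representation Theorem, $\lambda\delta_x$ is the only $\varphi\in\Ball$ with $\re\varphi(f)=1$. Since $\Ball\setminus U$ is compact, there is $\eta>0$ such that $\re\varphi(f)\leq1-4\eta$ on $\Ball\setminus U$. Any $w\in W$ with $\norm{w-f}<\eta$ and any rational $r\in(1-3\eta,1-\eta)$ are as required.
\end{proof}

For an operation $\theta$, put
\[
S_\theta=\{c\in\K\setminus\{0\} : \theta(cz)=c\,\theta(z)\text{ for all }z\in\K^n\}.
\]
This is a closed subgroup of $\K\setminus\{0\}$. Hence $\Gamma_\theta=\{|c|:c\in S_\theta\}$ is a closed subgroup of $(0,\infty)$, and $\theta$ is homogeneous exactly when $\Gamma_\theta=(0,\infty)$. Every $\R$-linear operation is homogeneous.

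\begin{lemma}\label{lm:mult}
Suppose $\theta$ is not $\R$-linear. A nonzero $\varphi\in C_0(X)^*$ satisfies
\begin{equation}\label{eq:mult}
\varphi(T_\theta(f_1,\ldots,f_n))=\theta(\varphi(f_1),\ldots,\varphi(f_n))
\end{equation}
for all $f_1,\ldots,f_n\in C_0(X)$ if and only if $\varphi=c\delta_x$ for some $x\in X$ and $c\in S_\theta$.
\end{lemma}

\begin{proof}
Suppose $\varphi$ satisfies \eqref{eq:mult} and the support of its measure contains two points. Then there are $g,h\in C_0(X)$ with disjoint supports and $\varphi(g)=\varphi(h)=1$. For $z,z'\in\K^n$ we have $T_\theta(zg+z'h)=T_\theta(zg)+T_\theta(z'h)$, because $\theta(0)=0$. Applying $\varphi$ gives $\theta(z+z')=\theta(z)+\theta(z')$. Since $\theta$ is continuous, it is $\R$-linear, a contradiction.

So only functionals $c\delta_x$ with $c\neq0$ need be considered. For these, \eqref{eq:mult} says exactly that $c\in S_\theta$.
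\end{proof}

The metric in the next lemma is well known; compare \cite{Mandelkern}.

\begin{lemma}\label{lm:collapse}
Let $(Y,\rho)$ be a metric space. Suppose $h:Y\to[0,\infty)$ is $1$-Lipschitz and $\{h\geq\eps\}$ is compact for each $\eps>0$. Then
\[
\rho_h(x,y)=\min\{\rho(x,y),h(x)+h(y)\},\qquad \rho_h(x,\infty)=h(x)
\]
defines a pseudometric on $Y\cup\{\infty\}$. The associated metric space is the one-point compactification of $\{h>0\}$.
\end{lemma}

\begin{proof}
Put $h(\infty)=0$. Then $|h(x)-h(y)|\leq\rho_h(x,y)\leq h(x)+h(y)$. If $\rho_h(y,z)=h(y)+h(z)$, it follows that
\[
\rho_h(x,z)\leq h(x)+h(z)\leq\rho_h(x,y)+\rho_h(y,z).
\]
The only other case of the triangle inequality, up to symmetry, is inherited from $\rho$.

The zeros of $h$ are at distance $0$ from $\infty$. On $\{h>0\}$ the metrics $\rho_h$ and $\rho$ agree locally, since $\rho_h(x,y)<h(x)$ implies $\rho_h(x,y)=\rho(x,y)$. Finally, the open balls about $\infty$ are the complements of the compact sets $\{h\geq\eps\}$, and every compact subset of $\{h>0\}$ lies in one of these sets.
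\end{proof}

Our last lemma provides a partition of unity which is built on a finite set $G$ but interpolates on a larger finite set $F$. Finitely supported measures carry the total variation norm $\norm{\cdot}_1$.

\begin{lemma}\label{lm:pu}
Let $G\subseteq F$ be nonempty finite subsets of a metric space $(Y,\rho)$. Suppose $r,\tau>0$ and distinct points of $F$ are more than $2\tau$ apart. Put
\begin{gather*}
a_z(x)=\max\{0,\rho(x,G)+r-\rho(x,z)\},\qquad b_z(x)=\max\{0,1-\rho(x,z)/\tau\},\\
\Phi(x)=\sum_{z\in F}b_z(x)\delta_z+\Big(1-\sum_{z\in F}b_z(x)\Big)\frac{\sum_{z\in G}a_z(x)\delta_z}{\sum_{z\in G}a_z(x)}.
\end{gather*}
\begin{enumerate}
\item $\Phi(x)$ is a probability measure on $F$, and $\Phi(z)=\delta_z$ for $z\in F$.
\item $\Phi$ is Lipschitz with constant $|F|(2/\tau+4/r)$.
\item If $z$ is in the support of $\Phi(x)$, then either $\rho(x,z)<\tau$, or else $z\in G$ and $\rho(x,z)<\rho(x,G)+r$.
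\end{enumerate}
\end{lemma}

\begin{proof}
The functions $b_z$ for $z\in F$ have disjoint supports, and $\sum_{z\in G}a_z\geq r$. This gives (1), and (3) is immediate. Each $a_z$ is $2$-Lipschitz. Nonzero vectors in any normed space satisfy $\norm{a/\norm{a}-a'/\norm{a'}}\leq2\norm{a-a'}/\norm{a}$, so the displayed fraction is $(4|G|/r)$-Lipschitz. Since each $b_z$ is $(1/\tau)$-Lipschitz, (2) follows.
\end{proof}

\section{Computability-theoretic preliminaries}\label{sec:comp}

We first translate our conditions on $X$ into conditions on $X^+$.

\begin{lemma}\label{lm:pointed}
$X$ has a computable presentation with a proper metric if and only if $X^+$ has a pointed computable presentation. $X$ has a computably proper presentation if and only if $X^+$ has a pointed computably compact presentation.
\end{lemma}

\begin{proof}
Let $(d,(p_n))$ be a computable presentation of $X$ with $d$ proper, and put $h=1/(1+d(\cdot,p_0))$. By Lemma \ref{lm:collapse}, the metric $d_h$ and the points $\infty,p_0,p_1,\ldots$ give a pointed computable presentation of $X^+$. We have $d_h\leq d$, and all points outside $\overline B(p_0;2^k)$ are within $2^{-k}$ of $\infty$. So this presentation is computably compact if the given one is computably proper.

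Conversely, let $\rho$ be the metric of a pointed computable presentation of $X^+$, and put $h=\rho(\cdot,\infty)$. Enumerate the special points with $h>0$ as $(p_n)$, and give $X$ the compatible metric
\[
d(x,y)=\rho(x,y)+|1/h(x)-1/h(y)|.
\]
From $k$ we can compute a rational $c>0$ such that the closed $d$-ball $\overline B(p_0;k)$ lies in the compact set $\{h\geq c\}$. Thus $d$ is proper.

If the presentation of $X^+$ is computably compact, cover $X^+$ by $\rho$-balls with special centers and radius $\eta<c/4$, where $\eta(1+2/c^2)<2^{-k}$. Retain a set of centers which includes all those with $h>3c/4$ and only ones with $h>c/2$. The $d$-balls of radius $2^{-k}$ about these centers cover $\{h\geq c\}$.
\end{proof}

\begin{lemma}\label{lm:quot}
Let $Y$ have a computably compact presentation with metric $\rho$. Suppose $Z\subseteq Y$ is closed and nonempty, and $h=\rho(\cdot,Z)$ is computable. Then we uniformly obtain a pointed computably compact presentation of $(Y\setminus Z)^+$.
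\end{lemma}

\begin{proof}
Use the metric $\rho_h$ of Lemma \ref{lm:collapse}, and take $\infty$ followed by the special points of $Y$. Since $\rho_h\leq\rho$, the given covers still work.
\end{proof}

The passage from spaces to algebras is due to Fox \cite{Fox}. We give the argument in the form that we need.

\begin{proposition}\label{prop:fox}
If $X$ has a computably proper presentation, then $C_0(X)$ is computably presentable as a Banach algebra, and as a $C^*$ algebra when $\K=\C$. It also has a $\theta$-presentation for every operation $\theta$.
\end{proposition}

\begin{proof}
Take a pointed computably compact presentation $(\rho,(y_n))$ of $X^+$. The real functions $\rho(\cdot,y_n)-\rho(\infty,y_n)$ vanish at $\infty$ and separate the points of $X^+$. By the Stone--Weierstrass Theorem they generate a dense subalgebra of $C_0(X)$. The rational vectors are uniformly computable functions on $X^+$, so their norms are computable by (E4). Likewise, from names of $f_1,\ldots,f_n$ we can compute $\norm{w-T_\theta(f_1,\ldots,f_n)}$ for each rational vector $w$. A search then produces a name of $T_\theta(f_1,\ldots,f_n)$.
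\end{proof}

Now fix a computable Banach space presentation of $C_0(X)$, and list its rational vectors as $(w_j)$. Compute integers $m_j>\norm{w_j}$, and put $u_j=w_j/m_j$. Let $\Omega=\{z\in\K:|z|\leq1\}^\N$ with its usual computably compact presentation. As in \cite{Brattka}, we identify $\varphi\in\Ball$ with $(\varphi(u_j))_j\in\Omega$. This identification is a homeomorphism onto the set of all $z\in\Omega$ such that
\[
\Big|\sum_j c_jz_j\Big|\leq\Big\|\sum_jc_ju_j\Big\|
\]
for every finitely supported rational sequence $(c_j)$. Thus $\Ball$ is effectively closed in $\Omega$, and the map $(\varphi,f)\mapsto\varphi(f)$ is computable.

Define a computable map $J:\Ball\to[0,1]^\N$ by $J(\varphi)=(|\varphi(u_j)|)_j$, where the Hilbert cube has its usual metric. Write $J(x)$ for $J(\delta_x)$. Then $J(\infty)=0$ and $J(c\delta_x)=|c|J(x)$. Moreover,
\begin{equation}\label{eq:sep}
J(x)\neq tJ(y)\qquad\text{whenever } x\in X,\ y\in X^+\setminus\{x\},\ t\geq0.
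\end{equation}
Indeed, equality would give $|f(x)|=t|f(y)|$ for all $f\in C_0(X)$, whereas some $f$ has $f(x)=1$ and $f(y)=0$. In particular, $J$ embeds $X^+$ in the Hilbert cube.

\begin{proposition}\label{prop:points}
We can uniformly compute a sequence $\varphi_m=\lambda_m\delta_{x_m}$ that is dense in $\Ext$. The points $0,J(x_0),J(x_1),\ldots$ give a pointed computable presentation of $X^+$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lm:slice} with $W$ the set of rational vectors. The sets $\{\varphi\in\Ball:\re\varphi(w)\geq r\}$ are uniformly effectively closed, and the relation $r<\norm w$ is c.e. So by (E1) we can enumerate the rational open balls of $\Omega$ that meet $\Ext$. By (E2), the closure of $\Ext$ contains a dense computable sequence. This closure lies in $\Ext\cup\{0\}$, so the nonzero terms of the sequence are dense in $\Ext$. Enumerate them as $(\varphi_m)$. The points $J(x_m)=J(\varphi_m)$ are uniformly computable, and they are dense in $J(\Ext)=J(X)$.
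\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix an operation $\theta$ that is not $\R$-linear and a $\theta$-presentation of $C_0(X)$. We keep the notation of Section \ref{sec:comp}. Let $\Mult$ be the set of $\varphi\in\Ball$ that satisfy \eqref{eq:mult} for all rational vectors $f_1,\ldots,f_n$. Since $T_\theta$ is computable, $\Mult$ is effectively closed. By continuity and Lemma \ref{lm:mult},
\begin{equation}\label{eq:M}
\Mult=\{0\}\cup\{c\delta_x : x\in X,\ c\in S_\theta,\ |c|\leq1\}.
\end{equation}

\begin{proposition}\label{prop:nonhom}
If $\theta$ is not homogeneous, then from a $\theta$-presentation of $C_0(X)$ we uniformly obtain a pointed computably compact presentation of $X^+$.
\end{proposition}

\begin{proof}
Either $\Gamma_\theta=\{1\}$, in which case we put $\gamma=0$, or $\Gamma_\theta=\{\gamma^i:i\in\Z\}$ for some $\gamma\in(0,1)$. The number $\gamma$ depends only on $\theta$, and it is computable. To see this in the second case, fix rationals with $\gamma^2<q<\gamma<q'<1$. Then $\{c\in S_\theta:q\leq|c|\leq q'\}$ is a nonempty effectively closed subset of the unit disc on which $|c|=\gamma$, so (E1) applies.

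Put $Y=J(\Mult)$ and $Z=\gamma Y$. By \eqref{eq:M},
\[
Y=J(X)\cup Z,\qquad Z=\{0\}\cup\bigcup_{i\geq1}\gamma^iJ(X).
\]
The points $0$, $J(x_m)$, and $\gamma^iJ(x_m)$ supply dense computable sequences in $Y$ and in $Z$. By (E3), both sets are computably compact. By (E4), the distance to $Z$ is computable. By \eqref{eq:sep}, $J(X)$ is disjoint from $Z$. Hence $Y\setminus Z=J(X)$, which is homeomorphic to $X$, and Lemma \ref{lm:quot} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:nonlin}
If $X$ is compact, $\theta$ is not $\R$-linear, and $C(X)$ has a $\theta$-presentation, then $X$ has a computably compact presentation.
\end{proposition}

\begin{proof}
Fix a rational vector $w$ with $|w|>1$ on $X$. The set $C=\{\varphi\in\Mult:|\varphi(w)|\geq1\}$ is effectively closed and contains $\delta_x$ for every $x\in X$. The map $F(\varphi)=J(\varphi)/|\varphi(w)|$ is computable on $C$. By \eqref{eq:M},
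\[
F(C)=\{J(x)/|w(x)|:x\in X\}.
\]
By \eqref{eq:sep} and compactness, this set is homeomorphic to $X$. The points $J(\varphi_m)/|\varphi_m(w)|$ form a dense computable sequence in it. Now apply (E3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:fox} shows that (3) implies (1) and (2). For $\theta(z,w)=zw$ we have $S_\theta=\{1\}$. So each of (1) and (2) implies (3), by Proposition \ref{prop:nonhom} and Lemma \ref{lm:pointed}.

Now let $X$ be compact. Proposition \ref{prop:nonhom} uniformly gives a pointed computably compact presentation of $X^+$. The point $\infty$ is isolated, but we have no lower bound on its distance from $X$. Instead of deleting it, we glue it to a point of $X$. Search for a special point $p\neq\infty$, and apply Lemma \ref{lm:quot} with $Y=X^+$ and $Z=\{\infty,p\}$. The result is a computably compact presentation of $(X\setminus\{p\})^+$. This space is homeomorphic to $X$ because $X$ is compact. Every step is uniform.
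\end{proof}

The procedure does not output an index for the evaluation map $(f,x)\mapsto f(x)$. No procedure can do this as well, since such an index would let us compute the unit. This is the sense in which the non-uniformity results of \cite{McN} apply here.

\section{Proof of Theorem \ref{thm:BS}}\label{sec:BS}

If the Banach space $C_0(X)$ is computably presentable, then $X$ has a computable presentation with a proper metric, by Proposition \ref{prop:points} and Lemma \ref{lm:pointed}. The converse rests on the following result, in which no effective compactness is assumed.

\begin{theorem}\label{thm:basis}
Let $(\rho,(y_s)_{s\in\N})$ be a computable presentation of a compact space $Y$ whose special points are distinct. Then there are real-valued $e_0,e_1,\ldots\in C(Y)$ with the following properties.
\begin{enumerate}
\item The numbers $e_t(y_s)$ are uniformly computable. Moreover, $e_t(y_t)=1$, and $e_t(y_s)=0$ for $s<t$.
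\item If $f$ is in the span of $e_0,\ldots,e_t$, then $\norm f=\max_{s\leq t}|f(y_s)|$.
\item The span of all the $e_t$ is dense in $C(Y)$.
\end{enumerate}
\end{theorem}

Write $F_s=\{y_0,\ldots,y_s\}$ and $\eps_s=2^{-s}$. When the point $y_s$ appears, we choose a probability measure $\mu_s$ on $F_{s-1}$. Each function introduced so far is extended to $y_s$ by averaging against $\mu_s$. Properties (1) and (2) are then automatic. The work lies in choosing the measures so that the functions are continuous and have dense span.

We arrange the stages in a tree with root $0$, in which each $s\geq1$ has a \emph{parent} $\pi(s)<s$. A stage is not counted as its own descendant. At stage $s$ we also define a map $\Phi_s$ from $Y$ to the probability measures on $F_s$, with $\Phi_s(z)=\delta_z$ for $z\in F_s$, and a rational Lipschitz constant $L_s\geq1$ for $\Phi_s$. For $t\leq s$ we put
\[
r_t=\frac{\eps_t}{3L_t},\qquad G_t(s)=F_t\cup\{y_u : t<u\leq s,\ \pi(u)=t\}.
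\]
Informally, $G_t(s)$ is the current guess at a $2r_t$-net of $Y$. Stage $t$ acquires a new child whenever this guess has to be enlarged.

\medskip
\noindent\textbf{Stage $0$.} Let $\Phi_0$ be constantly $\delta_{y_0}$, and let $L_0=1$.

\medskip
\noindent\textbf{Stage $s\geq1$.} Let $0=t_0<\cdots<t_m=s-1$ be the path from the root to $s-1$. For each $i<m$, approximate $\rho(y_s,G_{t_i}(s-1))$ closely enough to assert correctly one of
\[
\text{\emph{far}: }\ \rho(y_s,G_{t_i}(s-1))>r_{t_i},\qquad
\text{\emph{near}: }\ \rho(y_s,G_{t_i}(s-1))<2r_{t_i}.
\]
Let $\pi(s)$ be the least $t_i$ at which \emph{far} is asserted. If there is none, let $\pi(s)=s-1$. Write $t=\pi(s)$, and set
\[
\mu_s=\Phi_t(y_s).
\]
Compute a rational $\tau_s$ with $0<\tau_s\leq\eps_s/(3L_t)$ such that distinct points of $F_s$ are more than $2\tau_s$ apart. Note that $\tau_s\leq r_t$. Let $\Phi_s$ be the map of Lemma \ref{lm:pu} for
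\[
(F,G,r,\tau)=(F_s,G_t(s),r_t,\tau_s),
\]
and let $L_s=(s+1)(2/\tau_s+4/r_t)$.

\medskip
This completes the construction. The weights of the measures $\mu_s$ are uniformly computable reals. Call a stage $t$ \emph{permanent} if every $s>t$ is a descendant of $t$.

\begin{lemma}\label{lm:tree}\mbox{}
\begin{enumerate}
\item If $s$ is a descendant of $t$, then so is every $v$ with $t<v\leq s$.
\item If $u$ is a child of $t$ and $s$ is a descendant of $u$, then $\rho(y_s,G_t(u))<2r_t$.
\item If $t$ is permanent, then $t$ has a last child $u$. This child is permanent, and $\rho(x,G_t(u))\leq2r_t$ for all $x\in Y$.
\end{enumerate}
In particular, since $0$ is permanent, there are infinitely many permanent stages.
\end{lemma}

\begin{proof}
(1) Every ancestor of $s$ lies on the path from the root to $s-1$. Now use induction on $s$.

(2) By (1), all stages in $(u,s]$ are descendants of $u$, so none is a child of $t$. Hence $G_t(s-1)=G_t(u)$. Also, $t$ lies on the path to $s-1$, and $t<u\leq\pi(s)\leq s-1$. So \emph{near} was asserted at $t$ during stage $s$.

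(3) Since $t$ is permanent, $t+1$ is a child of $t$. Any later child $v$ satisfies $\rho(y_v,G_t(v-1))>r_t$. The points indexed by the children of $t$ are therefore more than $r_t$ apart. Since $Y$ is compact, there is a last child $u$.

Each $s>u$ descends from some child $u'\leq u$ of $t$. If $u'<u$, then by (1) the stage $u$ would be a descendant of $u'$, which is false. So $u$ is permanent.

Finally, for each $s$, either $y_s\in G_t(u)$ or $s$ descends from a child $u'$ of $t$. In the second case (2) applies, and $G_t(u')\subseteq G_t(u)$. The last claim follows because the $y_s$ are dense.
\end{proof}

Define linear operators $P_t$ on the finitely supported measures on $\{y_s:s\in\N\}$ by the recursion
\[
P_t\delta_{y_s}=\begin{cases}\delta_{y_s}& s\leq t,\\ P_t\mu_s & s>t.\end{cases}
\]
Each $P_t$ maps probability measures to probability measures on $F_t$, so it is a contraction for $\norm{\cdot}_1$. Induction on $s$ shows that $P_tP_u\delta_{y_s}=P_t\delta_{y_s}$ when $t\leq u$. The construction also gives
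\begin{equation}\label{eq:exact}
P_t\delta_z=\Phi_t(z)\qquad\text{for all } u\geq t\text{ and } z\in G_t(u).
\end{equation}
The main estimate shows that errors do not accumulate, however often a guess is revised.

\begin{lemma}\label{lm:est}
If $s$ is a descendant of $t$, then
\[
\norm{P_t\delta_{y_s}-\Phi_t(y_s)}_1\leq2(\eps_t-\eps_s).
\]
\end{lemma}

\begin{proof}
We use induction on $s-t$. If $s$ is a child of $t$, the left side is $0$ by \eqref{eq:exact}. Otherwise $s$ descends from a child $u$ of $t$. We claim that each $z$ in the support of $\Phi_u(y_s)$ satisfies
\begin{equation}\label{eq:claim}
\norm{P_t\delta_z-\Phi_t(y_s)}_1\leq2(\eps_t-\eps_u).
\end{equation}

Suppose first that $z\in G_t(u)$. By Lemmas \ref{lm:pu}(3) and \ref{lm:tree}(2), $\rho(z,y_s)<3r_t$. By \eqref{eq:exact}, the left side of \eqref{eq:claim} is at most $3L_tr_t=\eps_t$. This suffices, since $\eps_u\leq\eps_t/2$.

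Suppose next that $z\notin G_t(u)$. Then $z=y_v$ for some $v$ with $t<v<u$, and $\rho(z,y_s)<\tau_u$ by Lemma \ref{lm:pu}(3). By Lemma \ref{lm:tree}(1), $v$ is a descendant of $t$. By the induction hypothesis, the left side of \eqref{eq:claim} is at most
\[
2(\eps_t-\eps_v)+L_t\tau_u\leq2\eps_t-4\eps_u+\eps_u\leq2(\eps_t-\eps_u).
\]
This proves the claim.

Averaging \eqref{eq:claim} against $\Phi_u(y_s)$ gives $\norm{P_t\Phi_u(y_s)-\Phi_t(y_s)}_1\leq2(\eps_t-\eps_u)$. The induction hypothesis for $u$ and $s$ gives
\[
\norm{P_t\delta_{y_s}-P_t\Phi_u(y_s)}_1\leq\norm{P_u\delta_{y_s}-\Phi_u(y_s)}_1\leq2(\eps_u-\eps_s).
\]
Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
For $g:F_t\to\K$, define a function $E_tg$ on the special points by
\[
(E_tg)(y_s)=\int g\,d(P_t\delta_{y_s}).
\]
Then $E_tg$ extends $g$ and has the same supremum norm. Let $V_t$ be the range of $E_t$. For $t\leq u$, the identity $P_tP_u=P_t$ gives $E_tg=E_u((E_tg)|_{F_u})$. Hence $V_t\subseteq V_u$.

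If $u$ is permanent, then \eqref{eq:exact} and Lemma \ref{lm:est} show that, for all $s$ and all $g:F_u\to\K$,
\begin{equation}\label{eq:approx}
\Big|(E_ug)(y_s)-\int g\,d\Phi_u(y_s)\Big|\leq2\eps_u\norm g.
\end{equation}
The function $x\mapsto\int g\,d\Phi_u(x)$ is Lipschitz on $Y$. Given $f\in V_t$, apply \eqref{eq:approx} to $g=f|_{F_u}$ for larger and larger permanent $u$. This shows that $f$ is a uniform limit of Lipschitz functions on the special points. So $f$ extends continuously to $Y$, and we may regard $V_t$ as a subspace of $C(Y)$.

Let $e_t$ be the image under $E_t$ of the indicator function of $\{y_t\}$. Then (1) holds. It follows that $e_0,\ldots,e_t$ are linearly independent, so they span $V_t$. This gives (2).

For (3), let $f\in C(Y)$. Let $t$ be permanent, and let $u$ be its last child. By Lemmas \ref{lm:pu}(3) and \ref{lm:tree}(3), the support of $\Phi_u(x)$ lies within $3r_t\leq\eps_t$ of $x$, for every $x\in Y$. By \eqref{eq:approx},
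\[
\norm{E_u(f|_{F_u})-f}\leq2\eps_u\norm f+\sup\{|f(x)-f(x')|:\rho(x,x')\leq\eps_t\}.
\]
The right side tends to $0$ as $t$ increases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BS}]
Suppose $X$ has a computable presentation with a proper metric. The case of finite $X$ is trivial, so assume $X$ is infinite. By Lemma \ref{lm:pointed}, $Y=X^+$ has a pointed computable presentation, with special points $(q_n)$ say.

We may arrange that the special points are distinct. Start a list with $\infty$ and run through all pairs $(n,k)$. Append $q_n$ whenever computation to precision $2^{-k}$ shows that it differs from every point listed so far. Each $q_n$ lies in the closure of the resulting list $(y_s)$, so the list is dense and infinite.

Now apply Theorem \ref{thm:basis}. We have $e_0(\infty)=1$ and $e_t(\infty)=0$ for $t\geq1$. So by (3), the sequence $(e_t)_{t\geq1}$ has dense span in $C_0(X)$. By (1) and (2), it is a computable presentation.
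\end{proof}

The functions $e_t$ are real-valued, so conjugation is computable in this presentation. It is therefore a $\theta$-presentation for every $\R$-linear operation $\theta$.

\section{Applications and extensions}\label{sec:appl}

We begin with the example that Theorem \ref{thm:ops} still requires.

\begin{proposition}\label{prop:hom}
If $\theta$ is homogeneous, then there is a space $X$ such that $C_0(X)$ has a $\theta$-presentation but $X$ has no computably proper presentation.
\end{proposition}

\begin{proof}
We first find a computable real $\alpha$ such that $c(t)=\exp(-(1+i\alpha)t)$ lies in $S_\theta$ for all $t\in\R$. If $\K=\R$, the squares of the elements of $S_\theta$ exhaust $(0,\infty)$, and we take $\alpha=0$. If $\K=\C$, then $S_\theta$ is a Lie group with countably many components, and $\Gamma_\theta$ is uncountable. So the identity component of $S_\theta$ is not contained in the unit circle, and a suitable real $\alpha$ exists. If two values of $\alpha$ are suitable, then $S_\theta=\C\setminus\{0\}$ and we take $\alpha=0$. Otherwise $\{\alpha\}$ is effectively closed, so $\alpha$ is computable.

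Let $p_j$ be the $j$-th prime and $W_j$ the $j$-th c.e.\ set, with finite approximations $W_{j,s}$. Put $N_j=1+|W_j|\leq\infty$ and $N_{j,s}=1+|W_{j,s}|$. For $N\leq\infty$, let
\[
R_j(N)=\{(w^{p_j},tw,j): |w|=1,\ t\in[0,\infty),\ t\leq N\}\subseteq\C^2\times\R.
\]
We denote the displayed point by $[w,t]_j$. Let
\[
X=\bigcup_jR_j(N_j),\qquad Y_s=\bigcup_{j\leq s}R_j(N_{j,s}).
\]
Then $X$ is locally compact, and the sets $Y_s\subseteq X$ are uniformly computably compact.

Define $I_s:C(Y_s)\to C_0(X)$ by extending $f$ as follows. For $j\leq s$ and $t>N_{j,s}$, put
\[
(I_sf)([w,t]_j)=c(t-N_{j,s})\,f([w,N_{j,s}]_j).
\]
For $j>s$, put $I_sf=0$ on $R_j(N_j)$. The map $I_s$ is a linear isometry. It commutes with $T_\theta$, because $c$ takes values in $S_\theta$ and $\theta(0)=0$. Since $c$ is a homomorphism, $I_sf=I_{s+1}((I_sf)|_{Y_{s+1}})$. Also, $(I_sf)|_{Y_{s+1}}$ is computable uniformly in $s$ and $f$. Every compactly supported continuous function on $X$ lies in the range of some $I_s$.

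Hence the vectors $I_sf$, where $s\in\N$ and $f$ is a rational polynomial in the real coordinates of $\C^2\times\R$, form a presentation of $C_0(X)$. Any finitely many of its rational vectors can be effectively written as $I_sf_1,\ldots,I_sf_n$ with a common $s$ and computable $f_i$. As in Proposition \ref{prop:fox}, (E4) shows that the norm and $T_\theta$ are computable on the rational vectors. Since $\theta$ is effectively uniformly continuous on bounded sets, this is a $\theta$-presentation.

It remains to compute $\check H^2(X^+;\Z)$, which is the direct sum of the compactly supported cohomology groups $H_c^2(R_j(N_j);\Z)$. If $N_j$ is finite, then $R_j(N_j)$ is compact and deformation retracts onto a circle, so its summand is $0$. If $N_j=\infty$, then $R_j(N_j)^+$ is a disc attached to a circle by a map of degree $p_j$, so its summand is $\Z/p_j\Z$. Thus $\check H^2(X^+;\Z)$ has an element of order $p_j$ exactly when $W_j$ is infinite. This condition on $j$ is $\Pi^0_2$-complete. In the quotient of a computable abelian group by a c.e.\ subgroup, having an element of order $p_j$ is a $\Sigma^0_2$ condition. By (K2), $X^+$ has no computably compact presentation. Now apply Lemma \ref{lm:pointed}.
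\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ops}]
Part (1) follows from Lemma \ref{lm:pointed} and Propositions \ref{prop:nonhom} and \ref{prop:hom}. In part (2), Proposition \ref{prop:nonlin} handles $\theta$ that are not $\R$-linear. If $\theta$ is $\R$-linear, let $X$ be the space in (K1). By the end of Section \ref{sec:BS}, $C(X)$ has a $\theta$-presentation, although $X$ has no computably compact presentation. The final sentence of the theorem is Proposition \ref{prop:fox}.
\end{proof}

Relativizing Theorems \ref{thm:main} and \ref{thm:BS} measures the gap between the Banach space and the algebra.

\begin{corollary}\label{cor:gap}\mbox{}
\begin{enumerate}
\item There is a connected compact $X$ such that $C(X;\C)$ is computably presentable as a Banach space but not as a Banach algebra.
\item If $X$ is compact and the Banach space $C(X;\K)$ is computably presentable, then the $C^*$ algebra $C(X;\C)$ has a $\mathbf 0'$-computable presentation.
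\item There is a compact $X$ such that the Banach space $C(X;\K)$ is computably presentable, while the $C^*$ algebra $C(X;\C)$ has a $\mathbf d$-computable presentation if and only if $\mathbf d'\geq\mathbf 0''$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use (K1) for (1), and (K3) for (2) and (3). In (3), take $\mathbf a=\mathbf 0''$.
\end{proof}

Finally, one might hope to replace commutativity by the assumption that the primitive ideal space is Hausdorff. This fails even for trivial bundles. Let $M_{2^\infty}$ denote the CAR algebra. The primitive ideal space of $C(X;\C)\otimes M_{2^\infty}$ is $X$.

\begin{proposition}\label{prop:nc}
There is a compact space $X$ with no computable presentation such that the $C^*$ algebra $C(X;\C)\otimes M_{2^\infty}$ is computably presentable.
\end{proposition}

\begin{proof}
Take $X\subseteq2^\N$ as in (K4). It is the set of paths through a computable tree; let $H_s$ be the $s$-th level of this tree. Write $|n$ for restriction to the first $n$ bits. Let $n_s$ be the largest $n\leq s$ with $H_s|n=H_{s+1}|n$. For fixed $n$, the sets $H_s|n$ decrease to $X|n$. Hence $n_s\to\infty$.

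Put $k_0=1$, $k_{s+1}=2^{s+1}k_s$, and $A_s=C(H_s;M_{k_s}(\C))$. For $\sigma\in H_{s+1}$, list the members of $H_s$ that extend $\sigma|n_s$ as $\tau_1,\ldots,\tau_{2^{s+1}}$, with repetitions. Choose this list computably and so that it depends only on $\sigma|n_s$. Define
\[
\iota_s(f)(\sigma)=\operatorname{diag}(f(\tau_1),\ldots,f(\tau_{2^{s+1}})).
\]
Each $\iota_s:A_s\to A_{s+1}$ is a unital embedding. The matrix units of the algebras $A_s$ give a computable presentation of the inductive limit $A$.

Let $D_s\subseteq A_{s+1}$ consist of the functions that depend only on the first $n_s$ bits. Then $\iota_s(A_s)\subseteq D_s$. Call $s$ \emph{good} if $n_t\geq n_s$ for all $t\geq s$. There are infinitely many good $s$, so $A$ is the limit of the algebras $D_s$ with $s$ good. For good $s$ we have $H_{s+1}|n_s=X|n_s$, and each later $\iota_t$ sends a function $f$ of the first $n_s$ bits to $f\otimes1$. Thus $A$ is the limit of the algebras $C(X|n_s;\C)\otimes M_{k_{s+1}}(\C)$, for good $s$, under the canonical inclusions. This limit is $C(X;\C)\otimes M_{2^\infty}$.
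\end{proof}

\section{Conclusion}\label{sec:concl}

For compact $X$, the effective content of $C(X)$ equipped with a pointwise operation takes exactly one of two forms. If the operation is $\R$-linear, it is a computable presentation of $X$. Otherwise it is a computably compact presentation. For locally compact $X$ we have the corresponding classifications for linear operations and for non-homogeneous operations. In the remaining case we have shown that computable properness can fail, but we have not found the condition that replaces it.

\begin{question}
For which locally compact Polish spaces $X$ is the Banach lattice $C_0(X;\R)$ computably presentable?
\end{question}

It is asked in \cite{Stone} whether every Banach space $C(X;\R)$ with a low presentation has a computable one. By Theorem \ref{thm:BS}, this is equivalent to the following purely topological question.

\begin{question}
Does every compact Polish space with a low presentation have a computable presentation?
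\end{question}

\end{document}
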